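\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathscr L}
\newcommand{\sX}{\mathscr X_\infty}
\newcommand{\sY}{\mathscr Y_\infty}
\newcommand{\bcr}{\beta_{\rm cr}}
\newcommand{\lcr}{\lambda_{\rm cr}}

\begin{document}
\title[Pressure-generated fronts up to the critical state]
{Existence and uniqueness of pressure-generated water-wave fronts up to the critical state}
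\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady planar gravity waves of finite depth and arbitrary vorticity, forced by a monotone step in the surface pressure. For a given supercritical upstream flow, we prove that there is exactly one front for every nonzero pressure strength up to and including the critical value, beyond which no downstream state exists. The fronts are monotone and depend analytically on the strength below that value. In particular, the global branches of Chu, Wang, and Zhang have no turning points and cannot end at finite strength through stagnation or overturning. The main step is a bound on the slope that does not depend on the vorticity.
\end{abstract}

\maketitle

\section{Introduction}

We consider steady rotational gravity waves in two dimensions, on an inviscid fluid of constant density above a flat bed. The pressure on the free surface is $P_{\rm atm}+\beta r(x)$, where $r$ increases from $0$ to $1$. A front is a unidirectional flow that connects a given supercritical shear flow upstream to its conjugate shear flow downstream. The conjugate flow exists precisely when the strength $\beta$ does not exceed a critical value $\bcr>0$. We show that this necessary condition is also sufficient, and that the front is unique.

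Large rotational waves are usually constructed by global bifurcation. Constantin and Strauss~\cite{CS} did this for periodic waves, and Wheeler for solitary waves, both free~\cite{W13} and forced by a localized pressure~\cite{W15}. Chen, Walsh, and Wheeler~\cite{CWW} developed the corresponding theory for monotone fronts and applied it to internal bores. The method yields a list of possible limiting behaviors, and deciding among them requires a priori estimates.

One of these behaviors is overturning. For irrotational waves it is excluded by slope bounds such as Amick's~\cite{Amick}. Strauss and Wheeler~\cite{SW} bounded the slope for a class of waves with favorable vorticity, and So and Strauss~\cite{SoS} treated small adverse vorticity. Chu, Ding, Wang, and Zhang~\cite{CDWZ} recently excluded overturning on a branch of solitary waves with favorable vorticity. Some restriction is needed for unforced waves, since overhanging waves with constant vorticity exist~\cite{HW,CH}.

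Fronts generated by a pressure step were constructed by Chu, Wang, and Zhang~\cite{CWZ}, whose paper is our starting point. They obtained two global branches of monotone fronts, $\mathcal C^+$ with $\beta>0$ and $\mathcal C^-$ with $\beta<0$. Let $u-c<0$ be the horizontal velocity relative to the wave and $F_+$ the downstream Froude number. Their main result~\cite[Theorem 6.3]{CWZ} states that each branch satisfies at least one of the two conditions in its row:
\[
\begin{array}{lll}
\mathcal C^+:&\quad(i^+)\ \ \inf(c-u)=0,&\quad(ii^+)\ \ \inf F_+=1;\\[2pt]
\mathcal C^-:&\quad(i^-)\ \ \inf(c-u)=0,&\quad(ii^-)\ \ \inf\beta=-\infty.
\end{array}
\]
The infima are taken along the branch. Since $(i^\pm)$ might occur first, this does not provide a front of any prescribed strength that is not small.

Our main result, Theorem~\ref{thm:main}, holds for arbitrary vorticity. For every nonzero $\beta\in(-\infty,\bcr]$ there is exactly one front, with no monotonicity assumed in the uniqueness statement. This includes the endpoint $\beta=\bcr$, where the downstream flow is critical. The fronts are monotone, increase with $\beta$, and are analytic in $\beta<\bcr$. The surface elevation $\eta$ satisfies
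\begin{equation}\label{eq:introslope}
|\eta'|\le\max\Bigl\{252,\ \frac{31}{g}\,|\beta|\,\|r'\|_\infty\Bigr\},
\end{equation}
where $g$ is the gravitational acceleration. The two constants are not optimized. We also dispense with the strict monotonicity and the exponential decay of $r$ required in~\cite{CWZ}.

It follows that $(ii^+)$ and $(ii^-)$ always hold, and that $(i^+)$ never does. Condition $(i^-)$ can arise only in the limit $\beta\to-\infty$, and it depends on the upstream tail of $r$. By Theorem~\ref{thm:tail}, it fails if $\log r$ is Lipschitz and holds if $\log r$ is not uniformly continuous. We do not decide the cases in between.

The main difficulty is \eqref{eq:introslope}. At a vertical tangent the surface pressure drops out of the differentiated Bernoulli condition, so the dynamic pressure varies along the surface at exactly the rate $g$. We prove that at a steepest point which is nearly vertical, this rate is at least $\frac{32}{31}g$. For this we show that the dynamic pressure and the stream function are global coordinates. An integral identity along isobars then bounds the flow angle away from the surface, and a barrier controls the remaining layer. The barrier solves a Hamilton--Jacobi equation chosen so that the vorticity cancels from the differential inequality.

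Several of the tools are classical. The use of pressure and stream function as coordinates is due to Martin~\cite{Martin}, and hodograph equations in the pressure and the flow angle go back to Chaplygin and Sedov~\cite{Sedov}. The elliptic equation for the flow angle was exploited by Hamel and Nadirashvili~\cite{HN}, and a maximum principle for the dynamic pressure appears in~\cite[Section 5]{SW}. We also use the sliding method of Berestycki and Nirenberg~\cite{BN}. The functional setting, the Fredholm and regularity lemmas, and the flow-force balance come from~\cite{CWZ}.

Section~\ref{sec:form} recalls the formulation. Section~\ref{sec:lin} shows that the linearization at a monotone front is invertible. Section~\ref{sec:bounds} proves the bounds on the speed and the slope. Section~\ref{sec:uniq} derives uniqueness from a comparison argument and the flow force. Section~\ref{sec:global} constructs the fronts and states the main theorem. Section~\ref{sec:tail} treats the limit $\beta\to-\infty$ and gives two examples.

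Throughout, $\alpha\in(0,1)$ is fixed, and $C_b^{k+\alpha}$ is the space of functions with finite $C^{k+\alpha}$ norm. We use the strong maximum principle, Hopf's lemma, and interpolation between H\"older norms as in~\cite{GT}.

\section{Height formulation and conjugate flows}\label{sec:form}

We follow the notation of~\cite[Section 2]{CWZ}, where the equations below are derived from the Euler equations.

\subsection{Governing equations}
Let $\psi$ be the relative stream function, equal to $m>0$ on the bed $y=0$ and to $0$ on the surface. It satisfies $-\Delta\psi=\gamma(\psi)$. We assume $\gamma\in C^{4+\alpha}([0,m])$ and put $\Gamma(p)=\int_0^p\gamma(-s)\,ds$. For a unidirectional flow, the variables $q=x$ and $p=-\psi$ range over the strip $\Omega=\R\times(-m,0)$, with top $\cT=\{p=0\}$ and bottom $\cB=\{p=-m\}$. The unknown is the height $h(q,p)=y$, and $c-u=1/h_p$.

For $\mu>-2\min\Gamma$, the laminar flows and their depths, Bernoulli constants, and Froude numbers are given by
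\begin{gather*}
H(p;\mu)=\int_{-m}^p\frac{ds}{\sqrt{\mu+2\Gamma(s)}},\qquad \cD(\mu)=H(0;\mu),\\
\cQ(\mu)=\frac\mu2+g\cD(\mu),\qquad F^{-2}(\mu)=g\int_{-m}^0H_p^3(p;\mu)\,dp .
\end{gather*}
Since $\cQ'=\frac12(1-F^{-2})$, the function $\cQ$ is strictly convex. It has its minimum at the unique $\lcr$ with $F(\lcr)=1$. Fix $\lambda>\lcr$, and write $H=H(\cdot;\lambda)$ and $d=\cD(\lambda)$. The height equations are
\begin{subequations}\label{eq:height}
\begin{align}
\Bigl(-\frac{1+h_q^2}{2h_p^2}+\Gamma\Bigr)_p+\Bigl(\frac{h_q}{h_p}\Bigr)_q&=0&&\text{in }\Omega,\label{eq:h1}\\
\frac{1+h_q^2}{2h_p^2}+gh-\cQ(\lambda)+\beta r(q)&=0&&\text{on }\cT,\label{eq:h2}\\
h&=0&&\text{on }\cB.
\end{align}
\end{subequations}

\begin{assumption}[Pressure profile]\label{ass}
The function $r\in C_b^{4+\alpha}(\R)$ satisfies $r'\ge0$, $r(-\infty)=0$, and $r(+\infty)=1$.
\end{assumption}

By a \emph{solution} we mean a function $h\in C_b^{3+\alpha}(\overline\Omega)$ that satisfies \eqref{eq:height} and $\inf h_p>0$. Suppose that a solution converges uniformly in $p$ as $q\to+\infty$. By interpolation its derivatives up to order three converge too. The limit is therefore a laminar flow $H(\cdot;\mu)$ with
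\begin{equation}\label{eq:conj}
\cQ(\mu)=\cQ(\lambda)-\beta .
\end{equation}
The same holds as $q\to-\infty$, with $\cQ(\mu)=\cQ(\lambda)$. Equation \eqref{eq:conj} is solvable exactly when
\[
\beta\le\bcr:=\cQ(\lambda)-\cQ(\lcr).
\]
It then has one root $\lambda_+=\lambda_+(\beta)\ge\lcr$, which is continuous and decreasing in $\beta$. Put $K^\beta=H(\cdot;\lambda_+)$ and $d_+=\cD(\lambda_+)$. A \emph{front of strength} $\beta\le\bcr$ is a solution that tends to $H$ as $q\to-\infty$ and to $K^\beta$ as $q\to+\infty$, uniformly in $p$.

\begin{remark}[Reflection]\label{rem:refl}
Let $\beta<0$. Then $h$ is a front for the data $(\lambda,\beta,r)$ if and only if $h(-q,p)$ is a front for the data $(\lambda_+(\beta),\,|\beta|,\,1-r(-q))$. The critical strength for the new data is $|\beta|+\bcr>|\beta|$, and the new downstream flow is $H$. Thus it suffices to treat positive strengths, for all admissible $\lambda$ and $r$.
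\end{remark}

\subsection{Functional analytic formulation}
Let $C_\infty^{k+\alpha}$ be the closed subspace of $C_b^{k+\alpha}$ in which all derivatives of order at most $k$ converge as $q\to\pm\infty$, uniformly in $p$. Set
\[
\sX=\{h\in C_\infty^{3+\alpha}(\overline\Omega):h=0\text{ on }\cB\},\qquad
\sY=C_\infty^{1+\alpha}(\overline\Omega)\times C_\infty^{2+\alpha}(\cT).
\]
Every front belongs to $\sX$, and $r\in C_\infty^{2+\alpha}$ by interpolation. Let $\cF_1(h)$ and $\cF_2(\beta,h)$ be the left sides of \eqref{eq:h1} and \eqref{eq:h2}. The map $\cF=(\cF_1,\cF_2)$ is real analytic from $\R\times\{h\in\sX:\inf h_p>0\}$ to $\sY$. Its derivative $\sL=\cF_h$ has components
\begin{gather*}
\sL_1f=\operatorname{div}(A\,Df),\qquad \sL_2f=\bigl(-(A\,Df)_2+gf\bigr)\big|_{\cT},\\
A=\begin{pmatrix}h_p^{-1}&-h_qh_p^{-2}\\-h_qh_p^{-2}&(1+h_q^2)h_p^{-3}\end{pmatrix},
\end{gather*}
where $Df=(f_q,f_p)$. We quote two results.

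\begin{lemma}[Fredholm property, {\cite[Proposition 3.7]{CWZ}}]\label{lem:fred}
At a front of strength $\beta<\bcr$, the operator $\sL:\sX\to\sY$ is Fredholm of index zero.
\end{lemma}

\begin{lemma}[Uniform regularity, {\cite[Lemma 5.4]{CWZ}}]\label{lem:reg}
If a solution satisfies $\|h\|_{C_b^1}+(\inf h_p)^{-1}+|\beta|\le M$, then $\|h\|_{C_b^{4+\alpha}}\le C$. The constant depends only on $M,\alpha,m,g,\lambda,\gamma$, and $\|r\|_{C_b^{4+\alpha}}$.
\end{lemma}

The first lemma does not involve $r$. Once the $C^1$ bound is given, the proof of the second is local: it combines Lieberman's two-dimensional estimate~\cite[Theorem 3]{Lieb} with Schauder estimates for $h_q$. Neither uses the decay or the strict monotonicity of $r$.

\section{Linear analysis and monotonicity}\label{sec:lin}

Let $h$ be a front and $J\subset\R$ an open set. A \emph{comparison function over $J$} is a function $\varphi\in C_b^2(\overline\Omega)$ with $\inf\varphi>0$ such that $\sL_1\varphi$ and $\sL_2\varphi$ are bounded above by a negative constant for $q\in J$. We call $h$ \emph{stable} if it has a comparison function over $\R$. No dynamical stability is implied. The property persists under small $C_b^2$ perturbations of $h$.

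A supercritical laminar flow $K$ has the comparison function
\begin{equation}\label{eq:lamcomp}
\varphi=\epsilon+I-\epsilon I^2,\qquad I(p)=\int_{-m}^pK_p^3\,dp',
\end{equation}
for small $\epsilon>0$; compare~\cite[Section 3.1]{CWZ}. Indeed, $\sL_1\varphi=-2\epsilon K_p^3$ and $\sL_2\varphi=F^{-2}-1+O(\epsilon)$. Hence every front with $\beta<\bcr$ has a comparison function over $\{|q|>L\}$ for large $L$.

\begin{lemma}[Maximum principle]\label{lem:mp}
Suppose that $h$ has a comparison function over $J$, where $J$ may be empty. Let $f\in C_b^2(\overline\Omega)$ satisfy $\sL_1f\le0$ and $\sL_2f\le0$. Assume that $f=0$ on $\cB$, that $f\ge0$ for $q\notin J$, and that $\liminf_{|q|\to\infty}\min_pf\ge0$. Then either $f\equiv0$, or $f>0$ in $\Omega\cup\cT$ and $f_p>0$ on $\cB$.
\end{lemma}

\begin{proof}
If $f$ takes a negative value, then $a=\sup(-f/\varphi)>0$ is attained at a point of $\Omega\cup\cT$ with $q\in J$. The nonnegative function $f+a\varphi$ vanishes there. Thus $\sL_1(f+a\varphi)\ge0$ or $\sL_2(f+a\varphi)\ge0$ at that point, which is false. So $f\ge0$. If $f\not\equiv0$, the strong maximum principle and Hopf's lemma give the conclusion, since at a zero on $\cT$ we would have $f_q=0$, $f_p<0$, and hence $\sL_2f>0$.
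\end{proof}

Differentiating \eqref{eq:height} in $q$ gives $\sL h_q=(0,-\beta r')$. If $\beta>0$ and $h_q\ge0$, then Lemma~\ref{lem:mp} with $J=\emptyset$ yields
\begin{equation}\label{eq:nodal}
h_q>0\ \text{ in }\Omega\cup\cT,\qquad h_{qp}>0\ \text{ on }\cB .
\end{equation}

\begin{prop}[Invertibility at monotone fronts]\label{prop:inv}
Let $h$ be a front with $0<\beta<\bcr$, or let $(\beta,h)=(0,H)$. Then $h$ is stable if and only if $h_q\ge0$. In that case $\sL:\sX\to\sY$ is an isomorphism, and every $f\in\sX$ with $\sL_1f\le0$ and $\sL_2f\le0$ is nonnegative.
\end{prop}

\begin{proof}
If $h$ is stable, Lemma~\ref{lem:mp} gives $h_q\ge0$. Conversely, suppose $h_q\ge0$, and let $f$ be as in the statement.

Let $f_\infty(p)$ and $K(p)$ be the limits of $f$ and $h$ at one end. Then $K_p^{-3}f_\infty'$ is nonincreasing and is at least $gf_\infty(0)$ at $p=0$. So $f_\infty'\ge gf_\infty(0)K_p^3$, and integration gives $f_\infty(0)\ge F^{-2}f_\infty(0)$. Since $F>1$ at both ends, $f_\infty(0)\ge0$, and therefore $f_\infty\ge0$.

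For $h=H$, Lemma~\ref{lem:mp} and \eqref{eq:lamcomp} now give $f\ge0$. For $\beta>0$, choose a comparison function over $\{|q|>L\}$. By \eqref{eq:nodal}, there is a least $a\ge0$ such that $f+ah_q\ge0$ for $|q|\le L$. Lemma~\ref{lem:mp} applies to $f+ah_q$. If $a>0$, then $\sL_2(f+ah_q)\le-a\beta r'$ is not identically zero. Hence $f+ah_q$ is positive in $\Omega\cup\cT$ and has positive $p$-derivative on $\cB$, so $a$ is not minimal. Thus $a=0$ and $f\ge0$.

In particular $\sL$ is injective, and so it is an isomorphism by Lemma~\ref{lem:fred}. Finally, $\varphi=1+\sL^{-1}(-1,-1-g)$ satisfies $\varphi\ge1$ and $\sL\varphi=(-1,-1)$. Hence $h$ is stable.
\end{proof}

\section{Pressure coordinates and uniform bounds}\label{sec:bounds}

In this section $h$ is a front with $0<\beta\le\bcr$ and $h_q\ge0$. It satisfies \eqref{eq:nodal}, and it is of class $C^{4+\alpha}$ by Lemma~\ref{lem:reg}.

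\subsection{Flow angle and dynamic pressure}
Define
\[
\theta=\arctan h_q,\qquad V=\frac{\sqrt{1+h_q^2}}{h_p},\qquad U=\sqrt{\lambda_++2\Gamma},\qquad \xi=\frac{V^2-U^2}{2}.
\]
Thus $\theta$ is the inclination of a streamline, $V$ is the relative speed, and $U$ is the downstream speed on the same streamline. Up to a constant, $-\xi$ is the dynamic pressure $P+gy$. We have $\xi\to\xi_*:=(\lambda-\lambda_+)/2$ as $q\to-\infty$ and $\xi\to0$ as $q\to+\infty$, while $\theta\to0$ at both ends. By \eqref{eq:h2} and \eqref{eq:conj},
\begin{equation}\label{eq:xitop}
\xi=g(d_+-h)+\beta(1-r)\qquad\text{on }\cT .
\end{equation}

Regard these quantities as functions of $(x,y)$, with gradient $\nabla$. Then $\nabla p=V(-\sin\theta,\cos\theta)$ and $\Delta p=\Gamma'(p)$, so that
\[
\xi_x=p_yp_{xy}-p_xp_{yy}=-V^2\theta_y,\qquad \xi_y=p_xp_{xy}-p_yp_{xx}=V^2\theta_x .
\]
Let $\partial_\ell$ and $\partial_n$ denote differentiation in the directions $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. We obtain
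\begin{equation}\label{eq:CR}
\xi_\ell=-V^2\theta_n,\qquad \xi_n=V^2\theta_\ell,\qquad \operatorname{div}(V^{-2}\nabla\xi)=0 .
\end{equation}
On the bed $\theta_n>0$ by \eqref{eq:nodal}. On the surface, \eqref{eq:xitop} gives
\begin{equation}\label{eq:flux}
-\xi_\ell=g\sin\theta+\beta r'\cos\theta>0 .
\end{equation}
Hence $\xi$ decreases strictly from $\xi_*$ to $0$ along both boundary curves. The maximum principle gives
\begin{equation}\label{eq:speed}
0<\xi<\xi_*\qquad\text{in }\overline\Omega .
\end{equation}

\begin{lemma}[Monotonicity of the dynamic pressure]\label{lem:coord}
We have $\xi_\ell<0$ in the closed fluid domain.
\end{lemma}

\begin{proof}
\emph{Step 1: $\nabla\xi\ne0$.} Suppose that $X_0$ is an interior critical point, and put $a=\xi(X_0)$. The set $\{\xi>a\}$ is connected. Indeed, its boundary points are joined along the boundary to the far upstream region. Any other component would thus be bounded and would contain an interior maximum of $\xi$.

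By the Hartman--Wintner theorem~\cite{HaW}, near $X_0$ the function $\xi-a$ is asymptotic to a nonzero homogeneous harmonic polynomial of degree at least two. So there are four short segments issuing from $X_0$ on which $\xi-a$ has alternating signs. Joining the two positive segments within $\{\xi>a\}$ produces a Jordan curve on which $\xi\ge a$ and which encloses part of a negative segment. This contradicts the minimum principle.

\emph{Step 2: the hodograph map.} By \eqref{eq:CR}, the Jacobian of $(\xi,\theta)$ is $-V^{-2}|\nabla\xi|^2\ne0$. For $0<a<\xi_*$, the level set $\{\xi=a\}$ is a compact regular curve. It meets the bed and the surface once each, transversally, and it has no closed component by the maximum principle. It is therefore a single arc, along which $\theta$ is strictly monotone. Thus $(\xi,\theta)$ is a diffeomorphism onto
\[
G=\{0<\xi<\xi_*,\ 0\le\theta\le\bar\theta(\xi)\},
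\]
where $\bar\theta$ is the angle on the surface. Note that $\bar\theta\to0$ at both ends of $(0,\xi_*)$.

View $p$ and $z=x+iy$ as functions on $G$. Inverting \eqref{eq:CR} gives
\begin{gather*}
p_\theta=\frac{V\theta_n}{|\nabla\theta|^2},\qquad p_\xi=\frac{\theta_\ell}{V|\nabla\theta|^2},\\
dz=e^{i\theta}\bigl(-V^{-3}p_\theta\,d\xi+Vp_\xi\,d\theta+iV^{-1}dp\bigr).
\end{gather*}
The real part of $e^{-i\theta}d(dz)=0$ is
\begin{equation}\label{eq:hodo}
(Vp_\xi)_\xi+(V^{-3}p_\theta)_\theta+V^{-1}p_\xi=0,\qquad V=\sqrt{2\xi+U(p)^2}.
\end{equation}
This equation is elliptic and invariant under translations in $\theta$.

\emph{Step 3: sliding.} For $\delta>0$, consider $f_\delta=p(\xi,\theta+\delta)-p(\xi,\theta)$ on the compact set $G_\delta=\{0\le\theta\le\bar\theta(\xi)-\delta\}$. We have $p=-m$ for $\theta=0$, $p=0$ for $\theta=\bar\theta$, and $-m<p<0$ in between. Hence $f_\delta>0$ on $\partial G_\delta$.

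Suppose that some $f_\delta$ takes a nonpositive value. By compactness there is a largest such $\delta$. For this $\delta$, the function $f_\delta$ is nonnegative and has an interior zero. By \eqref{eq:hodo} it solves a linear elliptic equation with bounded coefficients. It therefore vanishes on a component of the interior of $G_\delta$, contrary to its boundary values.

Thus $p_\theta\ge0$. Differentiating \eqref{eq:hodo} gives a linear elliptic equation for $p_\theta$, which is positive on the boundary. Hence $p_\theta>0$, that is, $\xi_\ell=-V^2\theta_n<0$.
\end{proof}

\subsection{An integral estimate along isobars}
Put $t=-p$. By Lemma~\ref{lem:coord}, $(\xi,t)$ are global coordinates ranging over $(0,\xi_*)\times[0,m]$. From now on we regard $U$ as a function of $t$. Then $V=\sqrt{2\xi+U(t)^2}$ is a known function, and $V_\xi=1/V$. Set
\[
\sigma=-1/\xi_\ell>0,\qquad \phi=\frac\pi2-\theta .
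\]
Along a streamline, $z_\xi=-\sigma e^{i\theta}$. Along an isobar the normal displacement is $-dt/V$. Since $\xi_n=V^2\theta_\xi\xi_\ell$, the tangential displacement is $V\theta_\xi\,dt$. Hence
\begin{equation}\label{eq:z}
z_\xi=-\sigma e^{i\theta},\qquad z_t=e^{i\theta}(V\theta_\xi-iV^{-1})=-i\,(Ve^{i\theta})_\xi .
\end{equation}
Equating the mixed derivatives gives
\begin{equation}\label{eq:sys}
\sigma\phi_t=V^{-3}+V\phi_\xi^2,\qquad \sigma_t=V\phi_{\xi\xi}+2V^{-1}\phi_\xi .
\end{equation}
In particular $\phi_t>0$ and $\cM[\phi]=0$, where
\[
\cM[f]:=Vf_{\xi\xi}+\frac2Vf_\xi-\partial_t\Bigl(\frac{V^{-3}+Vf_\xi^2}{f_t}\Bigr).
\]
The operator $\cM$ involves only derivatives of $f$. Its principal matrix has the positive diagonal entry $V$ and determinant $(Vf_t)^{-2}$. Consequently,
\begin{equation}\label{eq:touch}
\phi-f\text{ has no interior local minimum where }f_t>0\text{ and }\cM[f]>0 .
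\end{equation}

Since $\phi_t>0$, and $\phi\to\pi/2$ uniformly as $\xi\to0$ or $\xi\to\xi_*$, the minimum $\phi_0$ of $\phi$ is attained at a surface point $(\xi_0,0)$. Let $q_0$ be its abscissa. There $\phi_\xi=0$, so \eqref{eq:flux} and \eqref{eq:sys} give
\begin{equation}\label{eq:steep}
V^3\phi_t=g\cos\phi_0+\beta r'(q_0)\sin\phi_0\qquad\text{at }(\xi_0,0).
\end{equation}

We measure the distance from the surface by the dimensionless quantity
\[
\tau(\xi,t)=\frac g{\xi^2}\int_0^t\frac{V^2+U^2}{U}\,dt'=\frac{2g}{\xi^2}\int_0^t\Bigl(\frac\xi U+U\Bigr)dt' ,
\]
defined for all $\xi>0$. It satisfies
\begin{equation}\label{eq:tauxi}
-2\tau\le\xi\tau_\xi\le-\tau .
\end{equation}

\begin{lemma}[Angle bound below the surface]\label{lem:int}
We have $(1-\sin\phi)\,\tau\le1$ throughout $(0,\xi_*)\times[0,m]$.
\end{lemma}

\begin{proof}
The imaginary part of \eqref{eq:z} gives $y_t=-(V\cos\theta)_\xi$. Since $y=0$ for $t=m$, we have $y(\xi,0)=\partial_\xi\int_0^mV\cos\theta\,dt$. Hence the function
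\[
\mathcal E(\xi)=\int_0^m\frac{V^2+U^2-2UV\cos\theta}{U}\,dt
\]
satisfies $\mathcal E'=2(d_+-y(\xi,0))$, which is at most $2\xi/g$ by \eqref{eq:xitop}. Also $\mathcal E\to0$ as $\xi\to0$. Thus $\mathcal E\le\xi^2/g$. The numerator in $\mathcal E$ is at least $(V^2+U^2)(1-\cos\theta)$, and $1-\cos\theta=1-\sin\phi$ is nonnegative and decreasing in $t$. Restricting the integral to $[0,t]$ proves the claim.
\end{proof}

\subsection{The barrier and the slope bound}
It remains to control the angle in the region
\[
\mathcal R=\{(\xi,t)\in(0,\infty)\times[0,m]:\tau(\xi,t)<9/8\}.
\]

\begin{lemma}[Barrier]\label{lem:barrier}
There is a function $\Phi\in C^3(\mathcal R)$ such that
\begin{gather*}
\Phi=0\quad\text{and}\quad V^3\Phi_t=\tfrac{32}{31}g\qquad\text{for }t=0,\\
\Phi<\tfrac3{28},\quad\Phi_t>0,\quad\cM[\Phi]>0\qquad\text{for }t>0.
\end{gather*}
\end{lemma}

\begin{proof}
Let $W_0=\frac{32}{31}g$. We shall solve
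\begin{equation}\label{eq:HJ}
W_t=W^2V^{-3}+VW_\xi^2\quad\text{in }\mathcal R,\qquad W(\xi,0)=W_0,
\end{equation}
and put $\Phi=\log(W/W_0)$. Then $\Phi_t=W(V^{-3}+V\Phi_\xi^2)$, and therefore
\[
\cM[\Phi]=V\Phi_{\xi\xi}+\frac2V\Phi_\xi-\Bigl(\frac1W\Bigr)_t=V\Phi_{\xi\xi}+V^{-3}(1+V^2\Phi_\xi)^2 .
\]
No derivative of $U$ appears here. Since $\log\frac{31}{28}<\frac3{28}$, it suffices to find a solution with
\begin{equation}\label{eq:goal}
0<W\le\tfrac87g,\qquad WW_{\xi\xi}-W_\xi^2>0\quad\text{for }t>0 .
\end{equation}

\emph{Step 1: characteristics.} Let $\xi=X(\zeta,t)$ be the characteristic of \eqref{eq:HJ} starting from $(\zeta,0)$, where $\zeta>0$. With a dot for the $t$-derivative along it, we have $\dot\xi=-2VW_\xi$ and
\begin{align*}
\dot W&=W^2V^{-3}-VW_\xi^2,\\
\dot W_\xi&=-3W^2V^{-5}+2WW_\xi V^{-3}+W_\xi^2V^{-1},\\
\dot W_{\xi\xi}&=15W^2V^{-7}-12WW_\xi V^{-5}+(W_\xi^2+2WW_{\xi\xi})V^{-3}\\
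&\qquad+4W_\xi W_{\xi\xi}V^{-1}+2VW_{\xi\xi}^2 .
\end{align*}
The equations for $(\xi,W,W_\xi)$ form a closed system. The last equation holds as long as $X_\zeta>0$. Since $\partial_t\log X_\zeta=-2(VW_\xi)_\xi$, this remains true while $W_\xi$ and $W_{\xi\xi}$ stay bounded.

Introduce the new time $s$ by $s(0)=0$ and $\dot s=g(V^2+U^2)/(\xi^2U)$, and set
\begin{gather*}
a_0=\frac Wg,\qquad a_1=-\frac{\xi W_\xi}g,\qquad a_2=\frac{\xi^2W_{\xi\xi}}g,\\
\kappa=\frac{UV}{V^2+U^2},\qquad \varepsilon=\frac\xi{V^2}=\frac{V^2-U^2}{2V^2}.
\end{gather*}
With a prime for $d/ds=\kappa\xi^2(gV)^{-1}d/dt$, the equations become $\xi'=2\kappa a_1\xi$ and
\begin{align}
a_0'&=\kappa\,(\varepsilon^2a_0^2-a_1^2),\label{eq:a0}\\
a_1'&=\kappa\,\bigl(3\varepsilon^3a_0^2+2\varepsilon^2a_0a_1+(2-\varepsilon)a_1^2\bigr),\label{eq:a1}\\
a_2'&=\kappa\,\bigl(15\varepsilon^4a_0^2+12\varepsilon^3a_0a_1+\varepsilon^2a_1^2+2\varepsilon^2a_0a_2+4(1-\varepsilon)a_1a_2+2a_2^2\bigr).\label{eq:a2}
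\end{align}
The initial values are $a_0=32/31$ and $a_1=a_2=0$. From $4UV(V^2-U^2)\le(V^2+U^2)^2$ we get $\kappa\varepsilon^2\le(V^4-U^4)/(16V^4)$. Thus
\begin{equation}\label{eq:coef}
0<\kappa\le\tfrac12,\qquad0<\varepsilon\le\tfrac12,\qquad\kappa\varepsilon^2\le\tfrac1{16}.
\end{equation}

\emph{Step 2: estimates for $0\le s\le3/2$.} As long as $a_0>0$, \eqref{eq:a0} gives $(1/a_0)'\ge-1/16$. Hence $1/a_0\ge\frac{31}{32}-\frac3{32}$, that is, $a_0\le8/7$. By \eqref{eq:a1}, $a_1'>0$ whenever $a_1=0$. So $a_1\ge0$, and \eqref{eq:coef} gives
\[
a_1'\le\tfrac6{49}+\tfrac17a_1+a_1^2 .
\]
The inequality $a_1\le s/6$ holds for small $s$. As long as it holds, integration gives
\[
a_1\le s\Bigl(\frac6{49}+\frac s{84}+\frac{s^2}{108}\Bigr)\le s\Bigl(\frac6{49}+\frac1{56}+\frac1{48}\Bigr)<\frac s6\qquad(s>0).
\]
Hence it persists, and $a_1\le1/4$. Then $a_0'\ge-1/32$, so $a_0$ stays above $1/2$. Also $0\le\xi'/\xi\le1/4$, so $\zeta\le X\le2\zeta$.

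Next let $Z=a_0a_2-a_1^2$. At a zero of $Z$, write $a_1=\varepsilon a_0\chi$ and $a_2=\varepsilon^2a_0\chi^2$ with $\chi\ge0$. Substitution in \eqref{eq:a0}--\eqref{eq:a2} gives
\[
Z'=\kappa\varepsilon^4a_0^3\,(15+6\chi-2\chi^3+\chi^4)>0,
\]
because $\chi^4-2\chi^3\ge-27/16$. Thus $Z>0$ for $s>0$, and in particular $a_2\ge0$. Now \eqref{eq:a2} and \eqref{eq:coef} give
\[
a_2'\le\frac{15}{49}+\frac3{28}+\frac1{256}+\Bigl(\frac17+\frac12\Bigr)a_2+a_2^2\le\Bigl(a_2+\frac{13}{20}\Bigr)^2 .
\]
Hence $(a_2+\frac{13}{20})^{-1}\ge\frac{20}{13}-\frac32=\frac1{26}$. It follows that every characteristic continues, with $X_\zeta>0$ and with \eqref{eq:goal}, until $t=m$ or $s=3/2$.

Along a characteristic, $\tau'=1+2\kappa a_1\xi\tau_\xi$. By \eqref{eq:tauxi}, we have first $\tau\le s$ and then
\[
\tau'\ge1-2a_1\tau>1-s^2/3>0\qquad(0<s\le3/2).
\]
Thus $\tau$ increases, and $\tau>\frac32-\frac38=\frac98$ if $s$ reaches $3/2$.

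\emph{Step 3: the characteristics cover $\mathcal R$ exactly once.} Fix $t\in(0,m]$. Let $J_t$ be the open set of $\zeta>0$ whose characteristic reaches time $t$ with $s<3/2$ and $\tau<9/8$. Since $X\ge\zeta$, we have $s\le\tau(\zeta,t)$, so $J_t$ contains all large $\zeta$. Since $X\le2\zeta$ and $\tau(\xi,t)\to\infty$ as $\xi\to0$, it is bounded away from zero.

Let $\zeta$ be a finite endpoint of a component of $J_t$. By continuous dependence and Step 2, its characteristic reaches time $t$ with $\tau\le9/8$ and $s<3/2$. As $\zeta\notin J_t$, we must have $\tau=9/8$. But $\tau(X(\zeta,t),t)$ is strictly decreasing in $\zeta$ on each component, so no component has a finite right endpoint. Hence $J_t$ is a half-line, and $X(\cdot,t)$ maps it diffeomorphically onto $\{\xi:\tau(\xi,t)<9/8\}$. The method of characteristics therefore yields a solution $W\in C^3(\mathcal R)$ of \eqref{eq:HJ} that satisfies \eqref{eq:goal}.
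\end{proof}

\begin{prop}[Slope bound]\label{prop:slope}
With $q_0$ as in \eqref{eq:steep},
\[
\sup_\Omega h_q\le\max\Bigl\{252,\ \frac{31}g\,\beta\,r'(q_0)\Bigr\}.
\]
\end{prop}

\begin{proof}
We have $\sup h_q=\cot\phi_0$, so we may assume $\phi_0\le1/252$. The set $E=\{\phi\le1/9\}$ is a compact subset of $(0,\xi_*)\times[0,m)$. On $E$ we have $\sin\phi<1/9$, so Lemma~\ref{lem:int} gives $E\subset\mathcal R$.

Consider $f=\phi-\phi_0-\Phi$ on $E$. It is nonnegative for $t=0$. Where $\phi=1/9$, we have $f>\frac19-\frac1{252}-\frac3{28}=0$. By \eqref{eq:touch} and Lemma~\ref{lem:barrier}, it has no interior minimum. Hence $f\ge0$ on $E$.

Since $f(\xi_0,0)=0$, it follows that $\phi_t\ge\Phi_t$ at $(\xi_0,0)$. Then \eqref{eq:steep} gives
\[
g+\beta r'(q_0)\sin\phi_0\ge\tfrac{32}{31}g .
\]
Therefore $\cot\phi_0\le1/\sin\phi_0\le31\beta r'(q_0)/g$.
\end{proof}

\section{Flow force and uniqueness}\label{sec:uniq}

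In this section $0<\beta\le\bcr$, and $k$ is any solution that tends to $H$ as $q\to-\infty$ and to some laminar flow $H(\cdot;\mu_+)$ as $q\to+\infty$. We do not assume that $k$ is monotone. Since $\lambda_+$ is the largest root of \eqref{eq:conj}, we have $\mu_+\le\lambda_+<\lambda$.

\begin{lemma}[Elevation]\label{lem:elev}
We have $k\ge H$.
\end{lemma}

\begin{proof}
Since $\inf k_p>0$, we have $k\ge H(\cdot;\mu)$ for large $\mu$. Let $\mu$ be the least number in $[\lambda,\infty)$ with this property, and suppose $\mu>\lambda$. The difference $f=k-H(\cdot;\mu)\ge0$ solves a linear elliptic equation, and $f_p$ has a positive lower bound for large $|q|$. At a zero of $f$ on $\cT$ we would have $k_q=0$ and $k_p\le H_p(0;\mu)$. Then \eqref{eq:h2} would give $\cQ(\lambda)-\beta r\ge\cQ(\mu)>\cQ(\lambda)$, which is false. By the strong maximum principle and Hopf's lemma, $f/(p+m)$ therefore has a positive lower bound. This contradicts the minimality of $\mu$.
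\end{proof}

\begin{prop}[Uniqueness]\label{prop:uniq}
Let $[0,\beta]\ni b\mapsto h^b\in\sX$ be a continuous family of fronts of strength $b$. Suppose that $h^0=H$ and that $h^b$ is stable for $b<\beta$. Then $k=h^\beta$.
\end{prop}

\begin{proof}
\emph{Step 1: $k\ge h^\beta$.} By Lemma~\ref{lem:elev}, there is a largest $b\in[0,\beta]$ with $k\ge h^b$. Suppose $b<\beta$, and let $\varphi$ be a comparison function for $h^b$ over $\R$. There is $\epsilon_0>0$ such that, for all $b'$ near $b$ and $0<\epsilon\le\epsilon_0$, the function $k^\epsilon=h^{b'}-\epsilon\varphi$ satisfies $\inf k^\epsilon_p>0$ and
\begin{equation}\label{eq:sub}
\cF_1(k^\epsilon)>0,\qquad\cF_2(b',k^\epsilon)>0 .
\end{equation}
Indeed, the $\epsilon$-derivatives of these two expressions are uniformly close to $-\sL_1\varphi$ and $-\sL_2\varphi$. Fix $b'\in(b,\beta)$ so close to $b$ that $k^{\epsilon_0}\le h^b\le k$.

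Let $\epsilon\ge0$ be minimal with $k^\epsilon\le k$, and suppose $\epsilon>0$. On $\cB$ and at both ends, $k-k^\epsilon\ge\epsilon\inf\varphi$. Hence $k-k^\epsilon$ vanishes at a point of $\Omega\cup\cT$. At an interior point, ellipticity gives $0=\cF_1(k)\ge\cF_1(k^\epsilon)$. At a point of $\cT$, we have $k_q=k^\epsilon_q$ and $0<k_p\le k_p^\epsilon$, so $0=\cF_2(\beta,k)\ge\cF_2(b',k^\epsilon)$. Both contradict \eqref{eq:sub}. Thus $k\ge h^{b'}$, contrary to the choice of $b$.

\emph{Step 2: equality.} The flow force of a solution $h$ is
\[
\mathscr S[h](q)=\int_{-m}^0\Bigl(\frac{1-h_q^2}{2h_p^2}+\Gamma-gh+\cQ(\lambda)-\beta r\Bigr)h_p\,dp .
\]
By \eqref{eq:h1}, the $q$-derivative of the integrand equals
\[
\partial_p\Bigl[\Bigl(\cQ(\lambda)-\beta r+\Gamma-gh-\frac{1+h_q^2}{2h_p^2}\Bigr)h_q\Bigr]-\beta r'h_p .
\]
This gives the balance $\mathscr S[h]'(q)=-\beta r'(q)h(q,0)$ of~\cite[Lemma 5.1]{CWZ}. The flow force of $H(\cdot;\mu)$ at the constant pressure $\beta$ is
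\[
S(\mu)=\int_{-m}^0\sqrt{\mu+2\Gamma}\,dp+\Bigl(\cQ(\lambda_+)-\frac\mu2\Bigr)\cD(\mu)-\frac g2\cD(\mu)^2 ,
\]
and $S'=(\cQ(\lambda_+)-\cQ)\cD'$. Since $\cQ$ is convex, $\cQ(\mu_+)=\cQ(\lambda_+)$, and $\cD'<0$, we have $S'\le0$ on $[\mu_+,\lambda_+]$. The solutions $k$ and $h^\beta$ have the same upstream limit. Integrating the balance for each and subtracting, we find
\[
\beta\int_\R r'(q)\,(k-h^\beta)(q,0)\,dq=S(\lambda_+)-S(\mu_+)\le0 .
\]
By Step 1, $k-h^\beta$ therefore vanishes at some point of $\cT$. There $k_q=h^\beta_q$, and then $k_p=h_p^\beta$ by \eqref{eq:h2}. The strong maximum principle and Hopf's lemma force $k\equiv h^\beta$.
\end{proof}

\section{Global continuation and the critical front}\label{sec:global}

The estimates of Section~\ref{sec:bounds} allow us to continue directly in $\beta$.

\begin{prop}[The elevation branch]\label{prop:exist}
There is a continuous family $[0,\bcr]\ni\beta\mapsto h^\beta\in\sX$ of fronts with $h^0=H$ and $h_q^\beta\ge0$. For $\beta<\bcr$ it is real analytic and consists of stable fronts.
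\end{prop}

\begin{proof}
At a front where $\sL$ is invertible and $\beta<\bcr$, the analytic implicit function theorem~\cite[Theorem 4.5.4]{BT} gives a unique local curve of solutions in $\sX$, parameterized by $\beta$. Their limits are laminar flows with parameters close to $\lambda$ and $\lambda_+$, hence supercritical. These solutions are therefore fronts.

By Proposition~\ref{prop:inv}, this applies at $(0,H)$ and at every stable front with $0<\beta<\bcr$, and the nearby fronts are again stable. Let $[0,\beta_1)$, with $0<\beta_1\le\bcr$, be the maximal interval on which $H$ continues as an analytic curve $h^\beta$ of stable fronts. On this interval $h_q^\beta\ge0$. Moreover $\sL\partial_\beta h^\beta=(0,-r)$, so $\partial_\beta h^\beta\ge0$.

By Proposition~\ref{prop:slope}, $h_q^\beta$ is bounded uniformly in $\beta$. By \eqref{eq:speed},
\[
\frac1{\sqrt{\lambda+2\Gamma}}\le h_p^\beta\le\frac{\sqrt{1+(h^\beta_q)^2}}{\sqrt{\lcr+2\Gamma}} .
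\]
Lemma~\ref{lem:reg} thus bounds $h^\beta$ in $C_b^{4+\alpha}$. As $\beta\uparrow\beta_1$, the functions $h^\beta$ increase to a solution $h\in C_b^{4+\alpha}$ of strength $\beta_1$. It satisfies $h_q\ge0$ and $h^\beta\le h\le K^{\beta_1}$.

Being monotone and bounded in $C_b^{4+\alpha}$, $h$ has laminar limits at both ends. The downstream limit lies between $K^\beta$ and $K^{\beta_1}$ for every $\beta<\beta_1$, so it equals $K^{\beta_1}$. The upstream limit $H(\cdot;\mu)$ satisfies $\cQ(\mu)=\cQ(\lambda)$. It lies below $K^{\beta_1}$, so $\mu\ge\lcr$, and hence $\mu=\lambda$. Thus $h$ is a front.

Dini's theorem on $[-\infty,\infty]\times[-m,0]$ shows that $h^\beta\to h$ uniformly, and interpolation gives convergence in $\sX$. If $\beta_1<\bcr$, then $h$ is stable by Proposition~\ref{prop:inv}, and the curve continues past $\beta_1$. Hence $\beta_1=\bcr$, and we set $h^{\bcr}=h$.
\end{proof}

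\begin{theorem}[Main result]\label{thm:main}
Let $\gamma\in C^{4+\alpha}([0,m])$ and $\lambda>\lcr$, and let $r$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] For every nonzero $\beta\in(-\infty,\bcr]$ there is exactly one front $h^\beta$ of strength $\beta$. It satisfies $\beta h_q^\beta>0$ in $\Omega\cup\cT$. If $\beta>0$, it is the only solution that tends to $H$ upstream and to any laminar flow downstream. For $\beta>\bcr$, no solution has a laminar downstream limit.
\item[(b)] With $h^0=H$, the map $\beta\mapsto h^\beta\in\sX$ is continuous on $(-\infty,\bcr]$. On $(-\infty,\bcr)$ it is real analytic, and $\partial_\beta h^\beta>0$ in $\Omega\cup\cT$.
\item[(c)] Each $h=h^\beta$ satisfies, throughout $\overline\Omega$,
\begin{gather*}
\min\{\lambda,\lambda_+\}\le\frac{1+h_q^2}{h_p^2}-2\Gamma\le\max\{\lambda,\lambda_+\},\\
|h_q|\le\max\Bigl\{252,\ \frac{31}g\,|\beta|\,\|r'\|_\infty\Bigr\}.
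\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<\beta\le\bcr$, part (a) follows from Propositions~\ref{prop:exist} and~\ref{prop:uniq} and from \eqref{eq:nodal}. Part (c) follows from \eqref{eq:speed} and Proposition~\ref{prop:slope}. These results hold for all admissible data, so Remark~\ref{rem:refl} gives (a) and (c) for $\beta<0$. Nonexistence for $\beta>\bcr$ follows from \eqref{eq:conj}.

Stability and the conclusions of Proposition~\ref{prop:inv} are invariant under reflection, so they hold at $h^\beta$ for every $\beta<\bcr$. The implicit function theorem gives an analytic curve of fronts through each such $h^\beta$. By uniqueness, this curve coincides locally with our family, also near $\beta=0$. Finally, $\sL\partial_\beta h^\beta=(0,-r)$, so Proposition~\ref{prop:inv} and Lemma~\ref{lem:mp} give $\partial_\beta h^\beta>0$. Continuity at $\bcr$ is part of Proposition~\ref{prop:exist}.
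\end{proof}

\begin{cor}[The global branches]\label{cor:branches}
Under the hypotheses of~\cite[Theorem 6.3]{CWZ},
\[
\mathcal C^+=\{(\beta,h^\beta-H):0\le\beta<\bcr\},\qquad
\mathcal C^-=\{(\beta,h^\beta-H):\beta\le0\}.
\]
Alternatives $(ii^+)$ and $(ii^-)$ hold, and $(i^+)$ does not.
\end{cor}

\begin{proof}
The branch $\mathcal C^\pm$ is connected, and its nontrivial points are fronts with $\pm\beta>0$ and $\beta<\bcr$~\cite[Proposition 6.2]{CWZ}. By uniqueness it is the graph of $h^\beta-H$ over an interval with endpoint $0$. By Theorem~\ref{thm:main}(c), $h_p^\beta$ is bounded when $\beta$ is bounded. So $(i^+)$ fails, and $(i^-)$ implies $(ii^-)$. By~\cite[Theorem 6.3]{CWZ}, $(ii^+)$ and $(ii^-)$ hold, which identifies the two intervals.
\end{proof}

\begin{remark}
Uniqueness can fail at $\beta=0$, where solitary waves~\cite{W13} also connect $H$ to itself. By Theorem~\ref{thm:main}, no such wave is a limit in $\sX$ of fronts of nonzero strength.
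\end{remark}

\section{The limit $\beta\to-\infty$ and two examples}\label{sec:tail}

It remains to examine $(i^-)$, which says that $\sup_{\beta<0}\|h_p^\beta\|_\infty=\infty$. By Theorem~\ref{thm:main}(c), the speed on this branch is at least $\sqrt{\lambda+2\Gamma}$. So $(i^-)$ holds exactly when the slopes are unbounded as $\beta\to-\infty$, and it is never caused by stagnation.

\begin{theorem}[Role of the upstream tail]\label{thm:tail}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] If $r'\le C_0r$ on $\R$ for some constant $C_0$, then $\sup_{\beta<0}\|h_p^\beta\|_\infty<\infty$.
\item[(b)] If $\sup_{\beta<0}\|h_p^\beta\|_\infty<\infty$, then $r>0$ and $\log r$ is uniformly continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Section~\ref{sec:bounds} to the reflection of $h^\beta$, but write abscissas in the original variable $q$. Then $U=\sqrt{\lambda+2\Gamma}$ does not depend on $\beta$, and
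\begin{equation}\label{eq:xineg}
\xi=g(d-h^\beta)+|\beta|r\qquad\text{on }\cT .
\end{equation}
Both terms on the right are nonnegative and nondecreasing in $q$.

(a) Let $\theta_0=\pi/2-\phi_0$ be the largest angle. We may assume $\theta_0\ge\pi/4$. Fix $\nu>3\|\gamma\|_\infty/\min U^2$ and put
\[
f(t)=\phi_0+\theta_0\,\frac{e^{\nu t}-1}{e^{\nu m}-1}.
\]
Since $V_t=-\gamma(t)/V$, we have $\cM[f]=(V^3f_t)^{-1}(\nu-3\gamma/V^2)>0$. Also $\phi\ge f$ for $t=0$ and $t=m$, and in the limits $\xi\to0$ and $\xi\to\xi_*$. By \eqref{eq:touch}, $\phi\ge f$ everywhere. Hence $\phi_t(\xi_0,0)\ge f_t(0)\ge c_0$, with $c_0>0$ independent of $\beta$.

By \eqref{eq:xineg}, $V^2\ge2|\beta|r(q_0)$ at this point. So \eqref{eq:steep} gives
\[
c_0\bigl(2|\beta|r(q_0)\bigr)^{3/2}\le g+|\beta|r'(q_0)\le g+C_0|\beta|r(q_0).
\]
Thus $|\beta|r(q_0)$ is bounded independently of $\beta$, and so is $|\beta|r'(q_0)$. Proposition~\ref{prop:slope} now bounds $|h_q^\beta|$, and Theorem~\ref{thm:main}(c) bounds $h_p^\beta$.

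(b) Let $h_p^\beta\le M$ for all $\beta<0$, and put $N=gd+1$. The map $(x,y)\mapsto(\xi,\theta)$ is injective, and its Jacobian has modulus $V^{-2}|\nabla\xi|^2$. Hence
\[
\iint_{\{\xi<N\}}V^{-2}|\nabla\xi|^2\,dx\,dy\le\frac\pi2N .
\]
On $\{\xi<N\}$, the quantities $V$, $1/h_p\le V$, $h_p$, and $|h_q|\le MV$ are bounded independently of $\beta$. So $f=\min\{\xi,N\}$ satisfies $\iint_\Omega|Df|^2\,dq\,dp\le C$, with $C$ independent of $\beta$.

We conclude with the Courant--Lebesgue argument. Let $q_1<q_2$ satisfy $\delta=q_2-q_1<m$ and $r(q_2)>0$, and choose $\beta=-1/r(q_2)$. By \eqref{eq:xineg}, $f$ is nondecreasing on $\cT$, and
\[
f(q_2,0)-f(q_1,0)\ge j:=1-r(q_1)/r(q_2).
\]
So $f$ varies by at least $j$ along each semicircle in $\Omega$ with center $(q_1,0)$ and radius $\varrho\in(\delta,m)$. By the Cauchy--Schwarz inequality, the integral of $|Df|^2$ over this semicircle is at least $j^2/(\pi\varrho)$. Integrating in $\varrho$ gives
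\[
\Bigl(1-\frac{r(q_1)}{r(q_2)}\Bigr)^2\log\frac m\delta\le\pi C .
\]
Hence $r(q_1)/r(q_2)\to1$ as $\delta\to0$, uniformly over all $q_2$ with $r(q_2)>0$. This shows that $r$ never vanishes and that $\log r$ is uniformly continuous.
\end{proof}

\begin{example}
Suppose that $r>0$ and that $r'/r$ has a limit in $[0,\infty]$ as $q\to-\infty$. By Theorem~\ref{thm:tail}, $(i^-)$ holds if and only if this limit is infinite. The two profiles
\[
r_1(q)=\frac1{1+e^{-q}},\qquad r_2(q)=\frac1{\sqrt\pi}\int_{-\infty}^qe^{-s^2}\,ds
\]
both satisfy~\cite[Assumption 2.1]{CWZ}. We have $r_1'\le r_1$, whereas $r_2'/r_2\sim2|q|$ as $q\to-\infty$. Thus, for every vorticity function and every supercritical upstream flow, $(i^-)$ fails for $r_1$ and holds for $r_2$.
\end{example}

\end{document}
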